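\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\renewcommand{\epsilon}{\varepsilon}

\title{A dichotomy for ordered Ramsey numbers of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given vertex-ordered graphs $H$ and $Q$, call $H$ \emph{$Q$-partite} if it is an ordered subgraph of a blow-up of $Q$. Let $\mathcal Q$ be a class of ordered graphs which is closed under interval minors. We prove that the $\mathcal Q$-partite graphs of bounded degeneracy have polynomial ordered Ramsey numbers if and only if some non-crossing graph is missing from $\mathcal Q$. This holds for any number of colours. We also show that forbidding any one non-crossing matching makes the ordered Ramsey numbers of degenerate graphs polynomial. The known polynomiality theorems for bounded bandwidth and for bounded interval chromatic number are both special cases, and new cases include all ordered graphs of bounded queue number. The statement fails for a forbidden matching with three edges and a single crossing.
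\end{abstract}

\section{Introduction}

An \emph{ordered graph} is a graph with a linear order on its vertices, and copies of ordered graphs are always required to respect the orders. For ordered graphs $H_1,\dots,H_r$, we write $R_<(H_1,\dots,H_r)$ for the least $N$ such that every $r$-colouring of the edges of the complete graph on $[N]$ has, for some $i$, a copy of $H_i$ in colour $i$. When all the graphs are equal to $H$, we write $R^r_<(H)$. A graph is \emph{$d$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $d$.

Without an ordering, graphs of bounded degeneracy have linear Ramsey numbers, as Lee~\cite{Lee} showed in his proof of the Burr--Erd\H os conjecture. Ordered graphs behave very differently. The argument of Erd\H os and Szekeres~\cite{ES} shows that the Ramsey number of the monotone path is quadratic. Conlon, Fox, Lee and Sudakov~\cite{CFLS} and Balko, Cibulka, Kr\'al and Kyn\v cl~\cite{BCKK} found $n$-vertex ordered matchings with Ramsey number $n^{\Omega(\log n/\log\log n)}$, and Li~\cite{Li} recently obtained still larger lower bounds for more colours. A basic question is therefore which sparse ordered graphs have polynomial Ramsey numbers.

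Two sufficient conditions have received most of the attention (see the survey~\cite{Balko}). The first is a bound on the \emph{interval chromatic number} $\chi$, the least number of independent intervals covering the vertex set. For a $d$-degenerate $H$ on $n$ vertices, it was shown in~\cite{CFLS} that $R_<(H,H)\leq n^{32d\log\chi}$. Gishboliner and Li~\cite{GL} sharpened this for forests, and Balko and Grinerov\'a~\cite{BG} proved that $R_<^r(H)\leq n^{O((d\lceil\log\chi\rceil)^{r-1})}$ for $d\geq 2$. The second condition is bounded \emph{bandwidth}, that is, containment in a fixed power $P_n^t$ of the monotone path. Here the first polynomial bound appeared in~\cite{BCKK}. It was improved by Gishboliner, Jin and Sudakov~\cite{GJS}, and then by Gir\~ao, Janzer and Janzer~\cite{GJJ}, who made the exponent independent of $t$. Very recently, Chen, Chen and Ma~\cite{CCM} obtained $R_<^r(P_n^t)=n^{r+o(1)}$ for fixed $t$; they also report a proof by Le for two colours.

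Neither condition implies the other, and a graph as simple as the square grid, ordered row by row, satisfies neither. In this paper we place both conditions in one family, and determine exactly which conditions in this family give polynomial bounds.

We say that $H$ is \emph{$Q$-partite} if there is a non-decreasing map $V(H)\to V(Q)$ which sends edges to edges. For a class $\mathcal Q$, we say that $H$ is \emph{$\mathcal Q$-partite} if this holds for some $Q\in\mathcal Q$. An \emph{interval minor} of an ordered graph is obtained by repeatedly deleting an edge, deleting a vertex, or identifying two consecutive vertices, with loops and repeated edges discarded (see~\cite{BCTT,Fox}). Edges $ab$ and $cd$ \emph{cross} if $a<c<b<d$, and a graph with no two such edges is \emph{non-crossing}. Our main result is the following.

\begin{theorem}\label{thm:dichotomy}
Let $\mathcal Q$ be a class of ordered graphs which is closed under interval minors.
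\begin{enumerate}
\item[(i)] If some non-crossing graph is not in $\mathcal Q$, then for all $d\geq1$ and $r\geq2$ there is some $C=C(\mathcal Q,d,r)$ such that every $d$-degenerate $\mathcal Q$-partite graph $H$ on $n$ vertices satisfies
$$R^r_<(H)\leq n^C.$$
\item[(ii)] Otherwise, for every large $n$ there is a $\mathcal Q$-partite star forest $H$ on at most $n$ vertices with
$$R_<(H,H)\geq n^{c\log n/\log\log n},$$
where $c>0$ is an absolute constant.
\end{enumerate}
\end{theorem}

\noindent Bounded interval chromatic number is the case of finite $\mathcal Q$. Bounded bandwidth is the case in which $\mathcal Q$ consists of the graphs of bandwidth at most $t$.

Our second result gives the positive statement in terms of a single forbidden subgraph. Matchings in this paper have no isolated vertices.

\begin{theorem}\label{thm:pattern}
Let $d,f\geq1$ and $r\geq2$, and let $F$ be a non-crossing matching with $f$ edges. Then every $d$-degenerate ordered graph $H$ on $n$ vertices with no copy of $F$ satisfies
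$$R^r_<(H)\leq n^{(210df)^{r-1}}.$$
\end{theorem}

\noindent For example, suppose that $H$ has \emph{queue number} at most $t$, meaning that it has no $t+1$ pairwise nested edges. Edges $ij$ with the same sum $i+j$ are nested, so any $s$ vertices span fewer than $2ts$ edges and $H$ is $4t$-degenerate. Hence $R_<^r(H)\leq n^{O_{r,t}(1)}$. The row-by-row grid has queue number at most $2$, and we are not aware of an earlier polynomial bound even for this graph.

One might hope that forbidding any fixed matching has the same effect. This is false as soon as one crossing is allowed, and it is also false if $H$ is itself required to be a matching. Let $F_1$ and $F_2$ be the matchings on $[6]$ with edge sets $\{13,26,45\}$ and $\{13,25,46\}$.

\begin{theorem}\label{thm:threeedges}
There is some $c>0$ such that, for every large $n$, there are an ordered star forest with no copy of $F_1$ and an ordered matching with no copy of $F_2$, each with at most $n$ vertices and with two-colour ordered Ramsey number at least $n^{c\log n/\log\log n}$.
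\end{theorem}

Our upper bounds come from a parameter which we call \emph{depth}. Graphs without edges have depth $0$. For $h\geq1$, an ordered graph has depth at most $h$ if its vertex set can be partitioned into any number of intervals $I_1<\dots<I_\ell$ so that each $I_j$ induces a graph of depth at most $h-1$, and every edge not inside an interval joins two consecutive intervals. Repeated halving shows that the depth is at most $\lceil\log\chi\rceil$, but it can be far smaller. For instance, $P_n^t$ has depth at most $1+\lceil\log t\rceil$.

\begin{theorem}\label{thm:depth}
Let $d,h\geq1$ and $n,r\geq2$, and let $H_1,\dots,H_r$ be ordered graphs on at most $n$ vertices. If $H_1,\dots,H_{r-1}$ are $d$-degenerate and $H_2,\dots,H_r$ have depth at most $h$, then
$$R_<(H_1,\dots,H_r)\leq n^{(105dh)^{r-1}}.$$
\end{theorem}

\noindent Thus, for fixed $r$ and up to a constant factor in the exponent, $\log\chi$ can be replaced by the depth in the bounds quoted from~\cite{CFLS} and~\cite{BG}. Note that $H_1$ may be ordered arbitrarily and that $H_r$ may be dense. For two colours, the linear dependence on $h$ is best possible (Remark~\ref{rem:tight}).

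\medskip

Section~\ref{sec:path} contains the key lemma, which turns sparse pairs into an arbitrarily long path of sparse pairs at polynomial cost. In Section~\ref{sec:upper} we use it to prove Theorem~\ref{thm:depth}, and deduce Theorem~\ref{thm:pattern} and Theorem~\ref{thm:dichotomy}(i). The lower bounds are proved in Section~\ref{sec:lower}. Section~\ref{sec:remarks} has an application to tournaments and describes what remains open.

\paragraph{Notation.} Logarithms are to base $2$. We write $A<B$ if every vertex of $A$ precedes every vertex of $B$. A pair of disjoint sets $A,B$ is \emph{$\epsilon$-sparse} in a graph if the number $e(A,B)$ of edges between them is at most $\epsilon|A||B|$.

\section{From sparse pairs to long paths}\label{sec:path}

Suppose that every large vertex set contains a sparse pair $A<B$ of relative size $\delta$. The usual way to obtain $\ell$ sets from this is to recurse inside $A$ and $B$, which costs a factor of about $\delta^{\log\ell}$. We show that if only consecutive pairs need to be sparse, then the cost is of order $\delta^2/\ell$.

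We rank sets by the longest path starting from them, in the spirit of Erd\H os and Szekeres. Paths with large end sets were used in~\cite{GJJ}, and disjoint families of such end sets appear in~\cite{CCM}. The point of the argument below is that the new end set is drawn from the union of many old ones. It therefore regains its full size at each step, and the losses do not accumulate.

\begin{lemma}\label{lem:path}
Let $0<\epsilon,\delta<1$, let $\ell$ be a positive integer, and let $G$ be an ordered graph on $N\geq4\ell/\delta$ vertices. Suppose that every set $T$ of at least $N/(2\ell)$ vertices contains an $\epsilon$-sparse pair $A<B$ with $|A|,|B|\geq\delta|T|$. Then there are sets $V_1<\dots<V_\ell$, each of size at least $\delta^2N/(16\ell)$, such that for all $j<\ell$, every vertex of $V_j$ has at most $4\epsilon|V_{j+1}|$ neighbours in $V_{j+1}$.
\end{lemma}

\begin{proof}
Let $m=\lfloor\delta N/(4\ell)\rfloor$, so that $m\geq1$ and $m\geq\delta N/(8\ell)$. Call a sequence $V_1<\dots<V_k$ a \emph{chain} of length $k$ if all its sets have size at least $\delta m/2$ and, for all $j<k$, every vertex of $V_j$ has at most $4\epsilon|V_{j+1}|$ neighbours in $V_{j+1}$. It is enough to find a chain of length $\ell$, so suppose that there is none. Define the \emph{rank} of an $m$-element set $X$ to be the greatest length of a chain in $G$ whose first set is $X$. All ranks lie in $[\ell-1]$.

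Select disjoint $m$-element sets one at a time, always taking a set of the highest rank among those disjoint from the earlier ones, until fewer than $m$ vertices are left. (Ranks always refer to the whole of $G$.) The selected sets cover at least $N/2$ vertices. Hence, for some $k$, the union $T$ of the selected sets of rank $k$ has size at least $N/(2\ell)$. All of $T$ was still available when the first of these sets was selected, so
\begin{equation}\label{eq:rank}
\text{every $m$-element subset of $T$ has rank at most $k$.}
\end{equation}

Take an $\epsilon$-sparse pair $A<B$ in $T$ with $|A|,|B|\geq\delta|T|$. The selected sets $X\subseteq T$ with $|X\cap B|<\delta m/2$ together contain at most $\delta|T|/2\leq|B|/2$ vertices of $B$. The other selected sets in $T$ therefore cover at least half of $B$. By averaging, one of them, say $X$, satisfies
$$|X\cap B|\geq\delta m/2\qquad\text{and}\qquad e(A,X\cap B)\leq2\epsilon|A||X\cap B|.$$
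It follows that at least $|A|/2\geq\delta N/(4\ell)\geq m$ vertices of $A$ have at most $4\epsilon|X\cap B|$ neighbours in $X\cap B$. Let $Y$ consist of $m$ of them.

As $X$ has rank $k$, there is a chain $X<V_2<\dots<V_k$. Then $Y<X\cap B<V_2<\dots<V_k$ is a chain of length $k+1$. Since $Y\subseteq T$, this contradicts~\eqref{eq:rank}.
\end{proof}

\section{When a non-crossing graph is excluded}\label{sec:upper}

We first derive the upper bounds from three lemmas, two of which are proved in the subsections that follow. Fix an integer $n\geq2$.

\begin{definition}
Let $a\geq1$. An ordered graph is \emph{$a$-splittable} if, for every $0<\epsilon\leq1/(16n)$, every set $S$ of at least $\epsilon^{-a}$ vertices contains an $\epsilon$-sparse pair $A<B$ with $|A|,|B|\geq\epsilon^a|S|$.

A \emph{frame} for an ordered graph $H$ is a family of non-empty vertex sets $(W_x)_{x\in V(H)}$ such that $W_x<W_y$ whenever $x<y$.
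\end{definition}

\begin{lemma}\label{lem:frame}
Let $G$ be $a$-splittable, and let $H$ have at most $n$ vertices and depth at most $h$. Let $0<\epsilon\leq1/(16n)$, and let $S\subseteq V(G)$ have size at least $\epsilon^{-(4ah+1)}$. Then $S$ contains a frame for $H$ such that $|W_x|\geq\epsilon^{4ah+1}|S|$ for all $x$, and the pair $W_x,W_y$ is $8n\epsilon$-sparse in $G$ for all $xy\in E(H)$.
\end{lemma}

\begin{lemma}\label{lem:structure}
If $F$ is a non-crossing matching with $f\geq1$ edges, then every ordered graph with no copy of $F$ has depth at most $2f-2$.
\end{lemma}

The third lemma is the standard greedy embedding argument (see~\cite{GRR}, and~\cite{CFLS} for ordered graphs).

\begin{lemma}\label{lem:greedy}
Let $H$ be $d$-degenerate with at most $n$ vertices, and let $(W_x)$ be a frame for $H$ in an ordered graph $G$ with no copy of $H$. Then, for every $0<\eta<1$, there are an edge $xy\in E(H)$ and an $\eta$-sparse pair $A\subseteq W_x$, $B\subseteq W_y$ with $|A|\geq\eta^d|W_x|/n$ and $|B|\geq\eta^d|W_y|/n$.
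\end{lemma}

\begin{proof}
List the vertices of $H$ so that each has at most $d$ neighbours earlier in the list, and try to embed them in this order, each $x$ into $W_x$. For a vertex $y$ not yet embedded, let $U_y\subseteq W_y$ be the common neighbourhood of the images of its embedded neighbours. We map the current vertex $x$ to a vertex of $U_x$ which has at least $\eta|U_y|$ neighbours in $U_y$ for every unembedded neighbour $y$ of $x$. This keeps $|U_y|\geq\eta^d|W_y|>0$ for all $y$.

Since $G$ has no copy of $H$, for some $x$ there is no such vertex. By the pigeonhole principle, $x$ then has an unembedded neighbour $y$ such that at least $|U_x|/n$ vertices of $U_x$ have fewer than $\eta|U_y|$ neighbours in $U_y$. Let $A$ be the set of these vertices, and let $B=U_y$.
\end{proof}

As in~\cite{BG}, we deal with the colours one at a time.

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
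Let $N=n^{(105dh)^{r-1}}$, and consider an $r$-colouring of the complete graph on $[N]$ with no copy of $H_i$ in colour $i$ for any $i<r$. Let $G_i$ be the graph formed by the colours $1,\dots,i$. We show by induction that, for all $i\in[r-1]$, the graph $G_i$ is $a_i$-splittable, where
$$a_i=3d(50dh)^{i-1}.$$
Let $0<\epsilon\leq1/(16n)$, and let $S$ have size at least $\epsilon^{-a_i}$.

If $i=1$, cut $S$ into a frame for $H_1$ with sets of size at least $\lfloor|S|/n\rfloor\geq\epsilon|S|$. Lemma~\ref{lem:greedy} with $\eta=\epsilon$ gives an $\epsilon$-sparse pair in $G_1$. One of its sets precedes the other, and both have size at least $\epsilon^{d+2}|S|\geq\epsilon^{3d}|S|$.

Now let $i\geq2$ and write $a=a_{i-1}$, so that $a_i=50adh$. Since $(4d+4)(4ah+1)\leq40adh$, we may apply Lemma~\ref{lem:frame} to $G_{i-1}$ and $H_i$ with $\epsilon^{4d+4}$ in place of $\epsilon$. We obtain a frame in $S$ with sets of size at least $\epsilon^{40adh}|S|$, in which the pairs corresponding to edges are $8n\epsilon^{4d+4}$-sparse in $G_{i-1}$. Apply Lemma~\ref{lem:greedy} to this frame and the graph of colour $i$, with $\eta=\epsilon^2$. It gives an edge $xy\in E(H_i)$ and sets $A\subseteq W_x$, $B\subseteq W_y$ which are $\epsilon^2$-sparse in colour $i$ and satisfy $|A|\geq\epsilon^{2d+1}|W_x|$ and $|B|\geq\epsilon^{2d+1}|W_y|$. The density of $G_i$ between $A$ and $B$ is then at most
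$$\epsilon^2+8n\epsilon^{4d+4}\cdot\epsilon^{-(4d+2)}=(8n+1)\epsilon^2\leq\epsilon.$$
Both sets have size at least $\epsilon^{2d+1+40adh}|S|\geq\epsilon^{a_i}|S|$, and one precedes the other. This completes the induction.

Finally, let $a=a_{r-1}$ and $\epsilon=1/(16n^3)\geq n^{-7}$. Then $\epsilon^{-(4ah+1)}\leq n^{35ah}\leq N$. By Lemma~\ref{lem:frame}, there is a frame for $H_r$ in which the pairs corresponding to edges are $1/(2n^2)$-sparse in $G_{r-1}$. Choose one vertex from each set of the frame, uniformly and independently. With positive probability no edge of $H_r$ is mapped to an edge of $G_{r-1}$, and we obtain a copy of $H_r$ in colour $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
The case of one vertex is trivial. Otherwise, by Lemma~\ref{lem:structure}, we may apply Theorem~\ref{thm:depth} with $h=2f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(i)]
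Let $J\notin\mathcal Q$ be non-crossing. After adding a new last vertex and all edges between consecutive vertices, we may assume that $J$ has no isolated vertex. Replace each vertex $v$ by an interval with one vertex for each edge at $v$. In this interval, place the edges going to the left before those going to the right, and list the edges of each kind in decreasing order of their other endpoints. Two edges which shared a vertex are now nested or lie side by side. So we have obtained a non-crossing matching $F$ which has $J$ as an interval minor.

It follows that no $Q\in\mathcal Q$ contains $F$, and by Lemma~\ref{lem:structure} the members of $\mathcal Q$ have bounded depth. A $Q$-partite graph has depth at most that of $Q$, as one sees by induction, taking preimages of the intervals in the definition of depth. The result now follows from Theorem~\ref{thm:depth}.
\end{proof}

\subsection{The proof of Lemma~\ref{lem:frame}}

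\begin{proof}[Proof of Lemma~\ref{lem:frame}]
We use induction on $h$. If $h=0$, then $H$ has no edges, and we cut $S$ into sets of size at least $\lfloor|S|/n\rfloor\geq\epsilon|S|$.

Let $h\geq1$, and let $I_1<\dots<I_\ell$ be a partition of $V(H)$ as in the definition of depth, where $\ell\leq n$. Put $\delta=\epsilon^a$. Since $|S|\geq\epsilon^{-a-1}\geq16n/\delta$ and $G$ is $a$-splittable, Lemma~\ref{lem:path} applies to $G[S]$. Let $V_1<\dots<V_\ell$ be the resulting sets. Each has size at least $\epsilon^{2a+1}|S|$.

For $j=1,\dots,\ell$ in turn, we choose the sets $W_y$ with $y\in I_j$ inside $V_j$. If $j\geq2$ and $x\in I_{j-1}$, then $W_x\subseteq V_{j-1}$, and so $e(W_x,V_j)\leq4\epsilon|W_x||V_j|$. Hence at most $|V_j|/(2n)$ vertices of $V_j$ have more than $8n\epsilon|W_x|$ neighbours in $W_x$. Remove these vertices for every $x\in I_{j-1}$, and let $V_j'$ be the set that remains (with $V_1'=V_1$). Then
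$$|V_j'|\geq|V_j|/2\geq\epsilon^{4a}|S|\geq\epsilon^{-(4a(h-1)+1)}.$$
The induction hypothesis gives a frame for $H[I_j]$ in $V_j'$, with sets of size at least $\epsilon^{4ah+1}|S|$, in which the edges inside $I_j$ correspond to $8n\epsilon$-sparse pairs. The edges between $I_{j-1}$ and $I_j$ also correspond to $8n\epsilon$-sparse pairs, by the definition of $V_j'$. Every edge of $H$ is of one of these two kinds for some $j$.
\end{proof}

\subsection{The proof of Lemma~\ref{lem:structure}}

We use the usual recursive description of non-crossing matchings. Duron, Esperet and Raymond~\cite{DER} used the same description to prove polynomial bounds in a different problem, on long induced paths.

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
We use induction on $f$, the case $f=1$ being clear. Let $f\geq2$, and let $H$ be a graph on $[s]$ with no copy of $F$. Note that adding a new last vertex to a graph, with any neighbourhood, raises its depth by at most one.

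Suppose first that the first and last vertices of $F$ are not adjacent. Then $F$ consists of a non-crossing matching $F'$ followed by a non-crossing matching $F''$, both non-empty. If $H$ has no copy of $F'$, we are done by induction. Otherwise, let $v$ be minimal such that $[v]$ contains a copy of $F'$. Then $[v-1]$ contains no $F'$ and $[v+1,s]$ contains no $F''$, so both induce graphs of depth at most $2f-4$. The partition into $[v]$ and $[v+1,s]$ shows that $H$ has depth at most $2f-2$.

Now suppose that the first and last vertices of $F$ are adjacent, and let $F'$ be obtained by deleting them. Let $v_1=1$. While $v_j<s$, let $v_{j+1}$ be the largest vertex which equals $v_j+1$ or has a neighbour in $[v_j]$. Put $I_1=\{1\}$ and $I_{j+1}=[v_j+1,v_{j+1}]$. By construction, every edge lies inside one of these intervals or joins two consecutive ones. If $|I_{j+1}|\geq2$, then some edge joins $[v_j]$ to $v_{j+1}$, so $I_{j+1}\setminus\{v_{j+1}\}$ contains no copy of $F'$. Thus every interval induces a graph of depth at most $2f-3$, as required.
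\end{proof}

\section{When no non-crossing graph is excluded}\label{sec:lower}

In this section we prove Theorem~\ref{thm:dichotomy}(ii) and Theorem~\ref{thm:threeedges}. Our colourings are variants of the iterated product colourings of~\cite{BCKK,CFLS}.

Let $k\geq2$ and $h\geq1$ be integers, and put $N=k^h$ and $m=\lceil2\log N\rceil+1\geq3$. For $0\leq j\leq h$, cut $[N]$ into intervals of length $k^j$, the \emph{blocks of height $j$}. A block of positive height is a union of $k$ blocks of the next lower height, its \emph{children}, and there are $k-1$ \emph{boundaries} between consecutive children. By the choice of $m$,
\begin{equation}\label{eq:union}
N^{2m}\cdot2^{1-m^2}\leq2^{1-m}<1.
\end{equation}

Let $S_0$ consist of two isolated vertices. For $j\geq1$, the vertex set of $S_j$ is a union of intervals
$$L_1<C_1<L_2<C_2<\dots<L_m<C_m<Z.$$
Each $C_i$ spans a copy of $S_{j-1}$, and each of $L_1,\dots,L_m,Z$ has $km$ vertices. The only further edges join the $p$-th vertex of $Z$ to the $p$-th vertex of $L_i$, for all $p\in[km]$ and $i\in[m]$. Thus $S_j$ is a star forest.

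\begin{lemma}\label{lem:stars}
We have $R_<(S_h,S_h)>k^h$.
\end{lemma}

\begin{proof}
For every block of positive height, every child $X$ of it and every vertex $z$ in a later child, give all edges between $X$ and $z$ one common colour, red or blue. Choose these colours uniformly and independently. Every edge is coloured exactly once.

Consider $m$ children $X_1<\dots<X_m$ of a block, together with $m$ vertices of that block lying after $X_m$. Such a configuration is determined by these $m$ vertices and the first vertices of the $X_i$, so there are at most $N^{2m}$ configurations. The probability that all edges between the $X_i$ and the $m$ vertices have the same colour is $2^{1-m^2}$. By~\eqref{eq:union}, we may fix a colouring in which this happens for no configuration.

We show by induction that no block of height $j$ contains a monochromatic $S_j$. For $j=0$ the block has too few vertices. Suppose that $j\geq1$ and that there is such a copy. By induction, none of its sets $C_i$ lies inside one child. Hence no child meets two of the sets $L_1,\dots,L_m,Z$.

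For $p\in[km]$, let $\tau(p)$ be the $m$-tuple of children containing the $p$-th vertices of $L_1,\dots,L_m$. If $\tau(p)\neq\tau(p+1)$, then a boundary separates the $p$-th and $(p+1)$-th vertices of some $L_i$. Each boundary does so for at most one $p$, and therefore $\tau$ takes at most $k$ values. Some value $(X_1,\dots,X_m)$ is thus taken at least $m$ times. Each of the corresponding vertices of $Z$ lies after $X_m$, and sends an edge of the copy to every $X_i$. So all its edges to $X_1\cup\dots\cup X_m$ have the colour of the copy, contrary to the choice of the colouring.
\end{proof}

We next define the matchings. Let $M_0$ be a single edge. For $j\geq1$, take intervals $L_1<\dots<L_m<Z_1<\dots<Z_m$, and insert a copy of $M_{j-1}$ into each of the $2m-1$ gaps between them. Each of the $2m$ intervals consists of $k$ consecutive \emph{groups} of $km$ vertices. To complete $M_j$, add a perfect matching between $\bigcup_iL_i$ and $\bigcup_iZ_i$ which has one edge between each of the $km$ groups on the left and each of the $km$ groups on the right.

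\begin{lemma}\label{lem:matchings}
We have $R_<(M_h,M_h)>k^h$.
\end{lemma}

\begin{proof}
This time, for every two children of the same block, give all edges between them one common random colour. By~\eqref{eq:union}, we may assume that no block has children $X_1<\dots<X_m<Y_1<\dots<Y_m$ for which all pairs $X_i,Y_{i'}$ have the same colour.

Again we show that no block of height $j$ contains a monochromatic $M_j$, which is clear for $j=0$. Suppose that $j\geq1$ and that there is such a copy. By induction, none of its inserted copies of $M_{j-1}$ lies inside one child, so no child meets two of $L_1,\dots,L_m,Z_1,\dots,Z_m$. As there are only $k-1$ boundaries, each of these $2m$ sets has a group lying inside a single child. Each of the $m$ children obtained on the left is joined to each of the $m$ children obtained on the right by an edge of the copy. This is a contradiction.
\end{proof}

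\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(ii) and Theorem~\ref{thm:threeedges}]
We have $|V(S_j)|=m|V(S_{j-1})|+km(m+1)$ and $|V(M_j)|=(2m-1)|V(M_{j-1})|+2k^2m^2$. By induction, both graphs have at most $k^2(2m)^{j+2}$ vertices. Given a large $n$, let
$$k=\lfloor n^{1/4}\rfloor\qquad\text{and}\qquad h=\left\lfloor\frac{\log n}{5\log\log n}\right\rfloor.$$
Then $2m\leq\log^2n$, so $S_h$ and $M_h$ have at most $n^{1/2}\cdot n^{2/5}\log^4n\leq n$ vertices. By Lemmas~\ref{lem:stars} and~\ref{lem:matchings}, their Ramsey numbers exceed
$$k^h=n^{(1/20-o(1))\log n/\log\log n}.$$

Contracting each of the independent intervals $L_i$ and $Z$ to a vertex, at all stages of the construction of $S_h$, produces a non-crossing graph $Q$. Thus $S_h$ is $Q$-partite, which proves Theorem~\ref{thm:dichotomy}(ii).

In either construction, call the set of edges added in one application of the recursive rule a \emph{bundle}. Every inserted copy occupies an interval which no edge leaves, so crossing edges belong to the same bundle. In $S_h$, the right endpoints of a bundle form an independent interval. In $F_1$, however, the edge $45$ lies between the right endpoints of the crossing edges $13$ and $26$. Hence $S_h$ has no copy of $F_1$. A copy of $F_2$ in $M_h$ would lie in one bundle, since $25$ crosses both other edges. But within a bundle all left endpoints precede all right endpoints, which fails for $13$ and $46$. This proves Theorem~\ref{thm:threeedges}.
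\end{proof}

\begin{remark}\label{rem:tight}
Placing graphs of depth at most $j-1$ side by side, with no edges between them, gives a graph of depth at most $j-1$. So splitting off $Z$ shows inductively that $S_j$ has depth at most $j$. If $h$ is fixed and $k\to\infty$, then $S_h$ has $n=k^{1+o(1)}$ vertices, and Lemma~\ref{lem:stars} gives $R_<(S_h,S_h)\geq n^{h-o(1)}$. Hence, for two colours and fixed $d$, the exponent in Theorem~\ref{thm:depth} is optimal up to a constant factor.
\end{remark}

\section{Concluding remarks and open problems}\label{sec:remarks}

Theorem~\ref{thm:depth} has a consequence for tournaments. A digraph has \emph{graded bandwidth} at most $w$ if its vertices can be partitioned into sets $U_1,U_2,\dots$ so that every arc goes from some $U_i$ to some $U_j$ with $1\leq j-i\leq w$. Brada\v c, Morawski, Sudakov and Wigderson~\cite{BMSW} showed that if the degrees and $w$ are bounded, then such a digraph is contained in every tournament of a suitable linear size. We obtain a polynomial bound in coloured tournaments, where general acyclic digraphs of bounded degree admit no such bound~\cite{FHW}.

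\begin{theorem}
Let $D$ be a digraph on $n\geq2$ vertices with graded bandwidth at most $w$, whose underlying graph is $d$-degenerate, and let $h=1+\lceil\log w\rceil$. Then every $r$-edge-coloured tournament on at least $n^{(105dh)^{2r-1}}$ vertices contains a monochromatic copy of $D$.
\end{theorem}

\begin{proof}
Let $H$ be the underlying graph, ordered so that $U_1<U_2<\cdots$. Grouping these sets $w$ at a time shows that $H$ has depth at most $h$, and so does its mirror image. Following~\cite{FHW,GJJ}, order the tournament arbitrarily, and split each colour into its forward arcs and its backward arcs. Apply Theorem~\ref{thm:depth} with $2r$ colours, asking for $H$ in the forward colours and for its mirror image in the backward colours.
\end{proof}

We have not determined all matchings $F$ whose exclusion forces degenerate graphs to have polynomial Ramsey numbers. Theorem~\ref{thm:pattern} gives a sufficient condition, and Section~\ref{sec:lower} gives a necessary one: $F$ must be $Q$-partite for some non-crossing \emph{matching} $Q$.

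Indeed, such an $F$ must be contained in one of the graphs $S_h$. Let $K$ be a class of the equivalence relation on $E(F)$ generated by crossing, so that $K$ lies in one bundle. If an edge $e\notin K$ of $F$ had an endpoint between two right endpoints of $K$, then $e$ would lie in the same bundle. It would then divide $K$ into edges nested inside $e$ and edges surrounding $e$, with no crossing between the two parts, which is impossible. So the right endpoints of $K$ form an interval of $F$. Using the mirror images of the graphs $S_h$, we see that the left endpoints do too. Contracting all these intervals gives a non-crossing matching.

\begin{problem}
Let $F$ be a matching which is $Q$-partite for some non-crossing matching $Q$. Does every $d$-degenerate $n$-vertex ordered graph $H$ with no copy of $F$ satisfy $R_<(H,H)\leq n^{O_{d,F}(1)}$?
\end{problem}

The main case seems to be the one where $Q$ is a single edge, so that $F$ encodes a permutation. We do not know the answer when $F$ consists of many pairwise crossing edges, even if $H$ is a matching.

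Finally, the stars used for Theorem~\ref{thm:dichotomy}(ii) have up to $\log^2n$ edges, and the dividing line may lie elsewhere when the degrees are bounded.

\begin{problem}
For which interval-minor-closed classes $\mathcal Q$ do the $\mathcal Q$-partite graphs of bounded maximum degree have polynomial ordered Ramsey numbers?
\end{problem}

\end{document}
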